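\documentclass{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Fibered Alternating Links, Unitarity, and Tails of Colored HOMFLY-PT Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
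We prove that the colored HOMFLY-PT polynomial of every fibered alternating link has a head and a tail. This follows from a diagrammatic criterion, proved using unitarity of the skein category, which also covers rational links and adequate bipartite links. We also compute the tail of every positive braid with a full twist.
\end{abstract}

\maketitle

\section{Introduction}

The extreme coefficients of the colored Jones polynomial of an alternating link stop changing as the color grows. Dasbach and Lin \cite{DL} discovered this, and Armond \cite{Ar} and Garoufalidis and L\^e \cite{GL} proved it. The limiting series, called the tail, depends only on a plane graph \cite{AD}. Beirne and Osburn \cite{BO} asked whether generalizations of the colored Jones polynomial have tails too.

For the colored HOMFLY-PT polynomial much less is known. Van der Veen \cite{vdV} treated one end of the polynomial for closed braids whose crossings all have the same sign. Berry, Guo, Higgins, Perez, and Zaslow \cite{BGHPZ} proved that rational knots have tails. They use quivers built by adding twists to a four-ended tangle, and they ask what happens beyond rational knots. For $\mathfrak{sl}_3$, Yuasa \cite{Yu} handled a class of adequate diagrams with antiparallel twist regions. The proofs for the Jones polynomial do not carry over, because the smoothing that dominates at a positive crossing does not respect orientations.

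In this paper we prove that every fibered alternating link has a colored HOMFLY-PT head and tail. This includes all closures of connected alternating braids, on any number of strands, and therefore many links that are not built from four-ended tangles, such as the knot $8_{18}$. We use no quivers. We do not settle the case of an arbitrary alternating link; Section \ref{sec:questions} explains what is missing.

\subsection{Tails}

Let $P^r_L(a,q)$ be the reduced $r$th colored HOMFLY-PT polynomial of an oriented link $L$, in the conventions of \cite{BGHPZ}. Thus the positive trefoil has $P^1=a^2q^2-a^4+a^2q^{-2}$, and $P^r_L(q^{-N},q)$ is the $\mathrm{Sym}^r$-colored $\mathfrak{sl}_N$ polynomial of the mirror of $L$. For links there are denominators in $q$, which we expand at $q=0$.

A \emph{tail} of $L$ is a nonzero series $\Psi_L\in\Z[a^{\pm1}]((q))$ such that, for suitable signed monomials $m_r$, the sequence $P^r_L/m_r$ converges $q$-adically to $\Psi_L$. It is unique up to a signed monomial, and for knots this agrees with the definition in \cite{BGHPZ}. The \emph{head} of $L$ is the tail of its mirror.

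\subsection{The Core of a Diagram}

The \emph{$B$-smoothing} of a crossing is the oriented smoothing if the crossing is negative, and the unoriented one if it is positive. A diagram is \emph{$B$-adequate} if, after all crossings are $B$-smoothed, the two arcs at each crossing lie on different circles. Reduced alternating diagrams are $B$-adequate.

A \emph{positive clasp} is a pair of positive crossings bounding a bigon whose two strands are antiparallel. \emph{Untying} the clasp means $B$-smoothing both crossings, which leaves two antiparallel arcs. A \emph{core} of a diagram is obtained by $B$-smoothing every negative crossing and untying some pairwise disjoint positive clasps. It is again an oriented diagram.

\begin{definition}
A link is of \emph{class $\mathcal T$} if it has a $B$-adequate diagram with a core such that:
\begin{enumerate}
\item every Seifert circle of the core has crossings on at most one side;
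\item the Seifert graph of the core becomes a forest when parallel edges are identified.
\end{enumerate}
\end{definition}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Every link $L$ of class $\mathcal T$ has a tail. The monomials $m_r$ can be chosen so that $(P^r_L/m_r)(q^{-N},q)$ converges to $\Psi_L(q^{-N},q)$ for every integer $N$, and so that $\Psi_L(q^{-2},q)=\pm1+O(q)$.
\end{theorem}

In particular, the HOMFLY-PT tail specializes to the head of the colored Jones polynomial.

\begin{theorem}\label{thm:class}
The following links are of class $\mathcal T$:
\begin{enumerate}
\item fibered alternating links;
\item rational links, with any orientation;
\item links with a $B$-adequate diagram whose positive crossings can be grouped into disjoint positive clasps.
\end{enumerate}
\end{theorem}

The first two families are closed under mirrors, so their members have both a head and a tail. The third contains the $B$-adequate bipartite diagrams, and it gives a two-variable version of the Jones tail of every alternating link (Corollary \ref{cor:graph}).

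We also compute the tail of every positive braid with a full twist (Theorem \ref{thm:twist}). This produces knots, such as the torus knot $T(3,4)$, that have a tail but are not in the class $\mathcal Q$ of \cite{BGHPZ}, and so answers a question asked there.

The proof of Theorem \ref{thm:main} expands the diagram around its core. For real $q$ and large real $a$ the skein category is unitary, so each term can be bounded by a product of operator norms. We then show that, apart from an explicit product, each term has small degree in $a$. This carries the bound to all values of $a$. The idea that a crossing approximates a projector is due to Armond \cite{Ar} and Rozansky \cite{Ro}, and interpolation in the meridian loop follows Habiro \cite{Ha}.

\subsection{Structure of the Paper}

Section \ref{sec:background} reviews the skein category and proves the unitarity statements that we need. Section \ref{sec:existence} proves Theorem \ref{thm:main}, and Section \ref{sec:properties} derives properties of the tail. Section \ref{sec:class} proves Theorem \ref{thm:class}. Section \ref{sec:examples} computes tails of closed braids, and Section \ref{sec:questions} lists open problems.

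\section{Background}\label{sec:background}

\subsection{The Skein Category}

Let $R=\Q(q)[a^{\pm1}]$. We use the $R$-linear category of framed oriented tangles with the following relations. A positive crossing minus a negative crossing is $q-q^{-1}$ times the oriented smoothing, a positive kink is $a^{-1}$, and a circle is $(a-a^{-1})/(q^{-1}-q)$. At $a=q^{-N}$ it maps to $U_q(\mathfrak{gl}_N)$-modules. Let $V$ be an upward strand, and let $S^r$ be the image of the symmetrizer on $V^{\otimes r}$. Write $\langle D\rangle_r$ for the value of a diagram $D$ with all components colored by $S^r$.

Over $\Q(a,q)$ the simple objects are indexed by pairs of partitions $(\lambda;\mu)$, and we write $\lambda$ for $(\lambda;\emptyset)$. We use the following standard facts \cite{AM,HM}. With $c$ and $h$ denoting contents and hook lengths, the dimension of $\lambda$ is
\begin{equation}\label{eq:dim}
d_\lambda=a^{|\lambda|}q^{\sum_i(2i-1)\lambda_i}\prod_{x\in\lambda}\frac{1-a^{-2}q^{2c(x)}}{1-q^{2h(x)}}.
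\end{equation}
Up to a signed monomial, $P^r_L=\langle D\rangle_r/d_{(r)}$. A suitably oriented meridian loop $\ell$, colored by $V$, acts on $(\lambda;\mu)$ by
\begin{equation}\label{eq:loop}
d_{(1)}+(q-q^{-1})\Big(a^{-1}\sum_{x\in\lambda}q^{2c(x)}-a\sum_{x\in\mu}q^{-2c(x)}\Big).
\end{equation}
There are decompositions
\[
S^r\otimes S^r=\bigoplus_{i=0}^r(r+i,r-i),\qquad S^r\otimes (S^r)^*=\bigoplus_{k=0}^r(k;k).
\]
Let $\pi_i$ be the projector onto $(r+i,r-i)$. A positive crossing acts on this summand by
\begin{equation}\label{eq:theta}
\theta_i=(-1)^{r-i}q^{i^2+i-r}.
\end{equation}
A positive clasp acts on $(r-m;r-m)$ by $a^{-2m}q^{2m(2r-m-1)}$.

We also use the Morton--Franks--Williams inequality \cite{Mo,FW}: the value of an uncolored diagram with $\sigma$ Seifert circles has all of its $a$-exponents in $[-\sigma,\sigma]$.

\subsection{Valuations}

For a real number $N$, set
\[
\nu_N\Big(\sum c_{m,n}a^mq^n\Big)=\min\{n-Nm: c_{m,n}\neq0\},
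\]
and extend $\nu_N$ to a valuation on $\Q(a,q)$. Convergence for $\nu_0$ is $q$-adic convergence. The substitution $a=q^{-N}$ on $R$ is continuous for $\nu_N$.

Valuations can be read from real estimates. If $f\in R$, and $f(\alpha q^{-N},q)=O(q^m)$ as $q\to0^+$ for every real $\alpha\geq1$, then $\nu_N(f)\geq m$. Indeed, the leading coefficient is a nonzero Laurent polynomial in $\alpha$.

\subsection{Unitarity}

For real $a$ and $q$, let $f^*$ be the tangle obtained by reflecting $f$ in a horizontal line and reversing orientations, keeping the signs of the crossings.

\begin{lemma}\label{lem:unitary}
Let $N_0$ be a positive integer, $0<q<1$, and $a\geq q^{-N_0}$. Let $W$ and $W'$ be tensor products of at most $N_0$ objects of the form $S^k$ or $(S^k)^*$. Then $\tr(f^*g)$ is a positive definite form on $\Hom(W,W')$.
\end{lemma}

\begin{proof}
Write $a=q^{-N}$ with $N\geq N_0$ real. The space $\Hom(W,W')$ is the image of an idempotent on a space with a fixed basis of tangles. So its dimension is independent of $N$, and the form varies continuously.

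Suppose $N$ is an integer. The map to $\Hom_{U_q(\mathfrak{gl}_N)}(W,W')$ is onto, and it is bijective for large $N$. By the fundamental theorems of invariant theory, the dimension of the target is the same for all $N\geq N_0$. Hence the map is always bijective. The form is then positive definite, because $U_q(\mathfrak{gl}_N)$-modules form a $C^*$-tensor category for real $q$ \cite{NT}.

If $N$ is not an integer, the skein category is semisimple \cite{Br}, so the form is nondegenerate. By continuity it is positive definite for all $N\geq N_0$.
\end{proof}

In this range, morphisms between such objects and their summands have operator norms. These are submultiplicative, and they do not increase on tensoring with an identity, provided the products have at most $N_0$ factors. The cup and cap of an object $Z$ have norm $(\dim Z)^{1/2}$. We always take $N_0\geq4$.

Let $A,B\in\{S^r,(S^r)^*\}$. For $0\leq k\leq r$, let $H_k\in\End(A\otimes B)$ consist of the two strands joined by a rung colored $(k;k)$. We normalize each of the two vertices so that its theta graph has value $d_{(r)}$. Such a vertex has norm $1$ whenever it is drawn on a vertical strand.

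\begin{lemma}\label{lem:rung}
In the range of Lemma \ref{lem:unitary}, let $f\in\End(A\otimes B)$ be a polynomial of degree at most $j$ in the loop $\ell$ around both strands. Then $f=\sum_{k\leq j}f_kH_k$ with $|f_k|\leq \|f\|\,d_{(k)}$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity the $H_k$ form a basis of $\End(A\otimes B)$. A line between the two strands meets $\ell^j$ in the object $(V\otimes V^*)^{\otimes j}$, which contains $(k;k)$ only for $k\leq j$. So only these $k$ occur.

In the closure of $H_k^*H_l$, each of the two circles is a morphism between $(k;k)$ and $(l;l)$. It is zero if $k\neq l$, and it is the scalar $d_{(r)}/\dim(k;k)$ if $k=l$. Hence the $H_k$ are orthogonal, and
\[
|f_k|^2\,\frac{d_{(r)}^2}{\dim(k;k)}\leq\tr(f^*f)\leq\|f\|^2d_{(r)}^2.
\]
Finally, $\dim(k;k)\leq d_{(k)}^2$.
\end{proof}

\section{Existence of the Tail}\label{sec:existence}

Fix a diagram $D$ and a core $D_0$ as in the definition of class $\mathcal T$. The negative crossings of $D$ and the untied clasps are called \emph{sites}. Let $c_-$ be the number of negative crossings. Throughout, $C$ denotes a constant that depends only on $D$ and $D_0$ and may change from line to line.

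\subsection{Drawing the Core}

\begin{lemma}\label{lem:draw}
Up to planar isotopy, $D_0$ is built from the empty diagram by the following operations:
\begin{enumerate}
\item[(a)] add a small round circle in a face;
\item[(b)] replace a short vertical piece of an edge by a two-strand braid with $n\geq2$ positive crossings, one strand of which is closed up by a single cup and cap.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the number of Seifert circles. Take a connected component of $D_0$ with no other component in a bounded face. If it is a single circle, delete it. Otherwise its Seifert graph is a plane tree with multiple edges. An innermost choice gives a leaf $u$, with neighbor $v$, such that the disk of $u$ and all but one of the regions between $u$ and $v$ are bounded faces. Then $u$ and its crossings arise from operation (b).

If $n=1$, the two arcs of the $B$-smoothing of that crossing would lie on the same circle. This is excluded, because $D$ and $D_0$ have the same $B$-state.
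\end{proof}

Suppose the construction uses $s_0$ circles and $b$ braids, which we call \emph{blocks}, with $n_1,\dots,n_b$ crossings. Then $D_0$ has $s=s_0+b$ Seifert circles, and the $B$-state has
\[
s_B=s_0+\sum_l(n_l-1)
\]
circles. Define
\[
\Delta_r=d_{(r)}^{s_0}\prod_{l=1}^b(-q^{-1})^{rn_l}\frac{d_{(r,r)}}{d_{(r)}},
\qquad
\mu=(aq)^{s_0}\prod_{l=1}^b(-q^{-1})^{n_l}aq^3.
\]
By \eqref{eq:dim},
\begin{equation}\label{eq:Delta}
\frac{\Delta_r}{\mu^r}=\left(\frac{(a^{-2};q^2)_r}{(q^2;q^2)_r}\right)^{s_0}\left(\frac{(a^{-2}q^{-2};q^2)_r}{(q^4;q^2)_r}\right)^{b}.
\end{equation}
This converges for every $\nu_N$, and it has valuation $0$ for $N\geq2$.

\subsection{Expanding the Sites}

At a site, index the summands by $m=0,\dots,r$. They are $(2r-m,m)$ at a negative crossing and $(r-m;r-m)$ at a clasp. After multiplying each negative crossing by $q^{r^2}$, the site acts on the $m$th summand by a scalar $\phi_m$. We define an operator $\omega$, affine in the loop $\ell$, and a monomial $y$ as follows:
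\[
\begin{array}{c|c|c|c}
&\phi_m&\omega&y\\ \hline
\text{crossing}&(-1)^mq^{m(2r-m+1)}&aq^3(\ell-d_{(1)})+1+q^2&q^{4r+2}\\
\text{clasp}&a^{-2m}q^{2m(2r-m-1)}&a^{-1}q^{2r-1}(\ell-d_{(1)}+a^{-1}q^{-1}+aq)&a^{-2}q^{4r-2}
\end{array}
\]
By \eqref{eq:loop}, in both cases $\omega$ acts on the $m$th summand by $\omega_m=q^{2m}+yq^{-2m}$. Hence
\begin{equation}\label{eq:diff}
\omega_m-\omega_k=(q^{2m}-q^{2k})(1-yq^{-2m-2k}).
\end{equation}
Newton interpolation writes the site as $\sum_{j=0}^r c_j(r)F_j$, where
\[
F_j=\prod_{k<j}(\omega-\omega_k),\qquad
c_j(r)=\sum_{m=0}^j\frac{\phi_m}{\prod_{k\leq j,\,k\neq m}(\omega_m-\omega_k)}.
\]

\begin{lemma}\label{lem:newton}
For every $N$ we have $\nu_N(c_j(r))\geq0$ when $r\geq1+2|N|$, and $c_j(r)\to1/(q^2;q^2)_j$ for $\nu_N$ as $r\to\infty$. At $a=\alpha q^{-N_0}$ we have $\|F_j\|=O(q^{j(j-1)})$ as $q\to0^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, the denominator of the $m$th term of $c_j(r)$ has valuation at most $m(m-1)+2m(j-m)$. So this term has valuation at least $2m(r-j+1)$ at a crossing. At a clasp the bound is
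\[
m(4r-m-2j-1+2N)\geq m(r-1+2N).
\]
This gives the first claim, and it shows that the terms with $m\geq1$ tend to $0$. The term with $m=0$ tends to $1/(q^2;q^2)_j$.

The operator $F_j$ vanishes on the summands with $m<j$. On the others, \eqref{eq:diff} shows that its eigenvalue is $O(q^{j(j-1)})$.
\end{proof}

Now insert $\sum_i\pi_i$ next to the lowest crossing of each block. For $\bi=(i_1,\dots,i_b)$ and $\bj=(j_e)_{e\text{ a site}}$, let $Z_r(\bi,\bj)\in R$ be the value of $D_0$ with $\pi_{i_l}$ inserted in the $l$th block and $F_{j_e}$ inserted at the site $e$. Then
\begin{equation}\label{eq:expand}
q^{c_-r^2}\langle D\rangle_r=\sum_{\bi,\bj}\Big(\prod_e c_{j_e}(r)\Big)Z_r(\bi,\bj),
\end{equation}
where all indices run from $0$ to $r$. Put $K=1+\sum i_l+\sum j_e$.

\subsection{The Size of a Term}

\begin{proposition}\label{prop:size}
There is an integer $N_0\geq4$, independent of $r$, $\bi$ and $\bj$, such that
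\[
\nu_{N_0}\big(Z_r(\bi,\bj)/\mu^r\big)\geq\sum_l i_l^2+\sum_e j_e^2-CK.
\]
\end{proposition}

\begin{proof}
Draw $D_0$ as in Lemma \ref{lem:draw}. In each block, enclose the cup and the lowest crossing in a small box, and enclose the highest crossing and the cap in another. Each site determines an arc in a face of $D_0$. Isotope these arcs so that they avoid the boxes and end on vertical pieces of edges. This drawing does not depend on $r$, $\bi$ or $\bj$. Let $N_0\geq4$ be at least twice the largest number of strands and arcs on a horizontal line.

Set $a=\alpha q^{-N_0}$ with $\alpha\geq1$ and let $q\to0^+$. By Lemmas \ref{lem:rung} and \ref{lem:newton}, each $F_j$ is a combination of rungs colored $(k;k)$ with $k\leq j$, with coefficients $O(q^{j^2-Cj})$. We draw each rung along its arc. Reading from bottom to top, the resulting diagram is a composition of the following pieces.

A vertex of a rung has norm $1$. A cup or cap of a rung has norm at most $d_{(k)}=O(q^{-Cj})$.

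The cup and cap of a circle of type (a) together contribute $d_{(r)}$.

By \eqref{eq:dim}, $d_{(r+i,r-i)}=O(q^{-2i}d_{(r,r)})$. So the lower box of a block, which contains $\pi_i$, has norm
\[
|\theta_i|\left(\frac{d_{(r+i,r-i)}}{d_{(r)}}\right)^{1/2}=O\left(q^{i^2-r}\left(\frac{d_{(r,r)}}{d_{(r)}}\right)^{1/2}\right).
\]
The upper box is a sum of such pieces over all $i$, so it satisfies the same bound with $i=0$. Each of the other $n-2$ crossings of the block has norm $q^{-r}$ by \eqref{eq:theta}.

Multiplying these bounds gives $Z_r(\bi,\bj)=O\big(\Delta_r\,q^{\sum i_l^2+\sum j_e^2-CK}\big)$. Since $\Delta_r=O(\mu^r)$ and $\alpha$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The Structure of a Term}

\begin{proposition}\label{prop:structure}
The terms $Z_r=Z_r(\bi,\bj)$ have the following properties.
\begin{enumerate}
\item All $a$-exponents of $Z_r$ lie in $[-sr-2K,\,sr]$.
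\item In $R$, the term $Z_r$ is divisible by $\Pi^s$, where $\Pi=\prod_{CK\leq c\leq r-CK}(1-a^{-2}q^{2c})$.
\item For fixed $\bi$ and $\bj$ there is a rational function $\rho$ over $\Q(a,q)$ such that $Z_r=\Delta_r\,\rho(q^r)$ for all large $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $r$-cable of $D_0$ has $sr$ Seifert circles. The symmetrizers, the projectors $\pi_i$, and the operators $\omega$ at negative crossings are $\Q(q)$-linear combinations of braids, so they do not change this number. At a clasp, each loop $\ell$ can be drawn so as to add one Seifert circle, and it comes with a factor $a^{-1}$. Thus each factor $\omega-\omega_k$ keeps the upper Morton--Franks--Williams bound and lowers the lower bound by at most $2$.

(2) and (3). Expand each $F_j$ in powers of $\ell$. The coefficients lie in $R$ and are Laurent polynomials in $q^r$. So it suffices to treat $D_0$, with its projectors, together with at most $K$ loops colored by $V$.

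We now use isotopies in space. Slide the later blocks along the strands, out of the earlier blocks. The crossings of each block then lie next to its projector, where they contribute the scalar $\theta_{i_l}^{n_l}$. What remains is built from $s_0$ unlinked circles by attaching $b$ bubbles one at a time, a \emph{bubble} being the partial closure of a projector $\pi_i$. Each circle and the closing arc of each bubble bound a disk, and we take these disks to have disjoint interiors. The loops are parallel copies of finitely many fixed curves, so they meet each disk in at most $CK$ points. We will remove the bubbles in reverse order, and then the circles.

Suppose that $t$ strands pass through the disk of the last bubble. After we bend these strands to point upward, a neighborhood of the disk contains the tangle
\[
x\in\End(V^{\otimes t}\otimes S^r)
\]
obtained by closing the last strand of $w=(1\otimes\pi_i)\beta$. Here $\beta$ is a braid on $V^{\otimes t}\otimes S^r\otimes S^r$ whose last two strands are straight. We may assume that $r$ is larger than $t+i+2$, since otherwise $\Pi=1$ once $C$ is large enough.

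We have $\End(V^{\otimes t}\otimes S^r)=\mathcal H\otimes R$, where $\mathcal H$ is a split semisimple $\Q(q)$-algebra. Its blocks are indexed by the partitions $\lambda\supset(r)$ of $r+t$. Let $\tr_\lambda$ be the matrix trace on the block $\lambda$. For $z$ in that block, closing all strands of $xz$ gives
\begin{equation}\label{eq:ptr}
\tr_\lambda(xz)=\sum_{\lambda'}\frac{d_{\lambda'}}{d_\lambda}\,\tr_{\lambda'}\big(w(z\otimes1)\big).
\end{equation}
The sum is over partitions $\lambda'$ of $2r+t$ that contain both $\lambda$ and $(r+i,r-i)$, and the traces on the right lie in $\Q(q)$. The second row of $\lambda'/\lambda$ contains boxes of every content from $t$ to $r-i-2$. By \eqref{eq:dim}, every coordinate of $x$ with respect to a basis of $\mathcal H$ is therefore divisible by
\begin{equation}\label{eq:factor}
\prod_{c=t}^{r-i-2}(1-a^{-2}q^{2c}).
\end{equation}

The algebra $\mathcal H$ is generated by the braids in which the last strand is straight \cite{OR}. Since $V\otimes S^r$ has two summands, it is a quotient of a cyclotomic Hecke algebra of level two. So it is spanned by a finite set of braids, independent of $r$, in which each of the $t$ strands goes around $S^r$ at most once. Expand $x$ in a basis chosen from these braids. This removes the bubble and extracts the factor \eqref{eq:factor}. It adds at most a constant multiple of $t$ intersection points with the remaining disks.

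Next we check the dependence on $r$, with $t$ and $i$ fixed. By quantum Howe duality \cite{TL}, the multiplicity space of $\lambda'$ is a weight space in an irreducible $U_q(\mathfrak{gl}_{t+2})$-module. Number the strands from the right and use the Gelfand--Tsetlin basis. For large $r$ the patterns that occur are indexed by a set independent of $r$, and their entries have the form $r+c$ or $c$ with $c$ constant. In this basis $\pi_i$ is diagonal. So is the braid taking the nearest $V$-strand around both copies of $S^r$, with eigenvalues of the form $q^{2r+c}$ or $q^c$. The other generators are the crossings of two $V$-strands and the braid taking the nearest $V$-strand around one copy of $S^r$. These are polynomials in the Chevalley generators with coefficients rational in $q^r$. The Gelfand--Tsetlin formulas \cite[Section 7.3]{KS} then show that all of these operators have matrix entries rational in $q^r$. The same holds for $\mathcal H$ itself, so one set of braids is a basis of $\mathcal H$ for all large $r$.

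By \eqref{eq:dim}, $d_{\lambda'}/d_{(r,r)}$ and $d_\lambda/d_{(r)}$ are also rational in $q^r$. Solving the linear system \eqref{eq:ptr}, we find that the coordinates of $x$ are $d_{(r,r)}/d_{(r)}$ times rational functions of $q^r$.

A circle is removed in the same way. Now $x\in\End(V^{\otimes t})$, the partition $\lambda$ has size $t$, and $\lambda'\supset(r)$. The first row of $\lambda'/\lambda$ supplies the factors with contents $t,\dots,r-1$, and the coordinates of $x$ are $d_{(r)}$ times rational functions of $q^r$.

After $s$ steps, only links colored by $V$ remain. Their values lie in $R$, and for large $r$ they do not depend on $r$. Since $s$ is fixed, $t\leq CK$ at every step. This proves (2) and (3).
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By parts (1) and (2) of Proposition \ref{prop:structure}, we can write $Z_r/\mu^r=\Pi^sU$, where $U$ is a polynomial in $a^{-1}$ of degree at most $CK$. For every real $N$, it follows that
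\[
\nu_N(U)\geq\nu_{N_0}(U)-CK|N-N_0|.
\]
Also $\nu_{N_0}(\Pi)=0$ and $\nu_N(\Pi)\geq-C(1+N^2)$. Proposition \ref{prop:size} now gives
\begin{equation}\label{eq:uniform}
\nu_N\big(Z_r(\bi,\bj)/\mu^r\big)\geq\sum_li_l^2+\sum_ej_e^2-C(1+|N|)K-C(1+N^2).
\end{equation}
The right side is independent of $r$ and tends to infinity with $K$.

Fix $\bi$ and $\bj$, and let $\rho$ be as in Proposition \ref{prop:structure}(3). By Proposition \ref{prop:size} and \eqref{eq:Delta}, $\nu_{N_0}(\rho(q^r))$ is bounded below as $r\to\infty$. So $\rho$ has no pole at $0$, and $\rho(q^r)\to\rho(0)$ for every $\nu_N$. Hence $Z_r(\bi,\bj)/\mu^r$ converges for every $\nu_N$.

By Lemma \ref{lem:newton} and \eqref{eq:uniform}, we may pass to the limit term by term in \eqref{eq:expand}. Thus $q^{c_-r^2}\mu^{-r}\langle D\rangle_r$ is a Cauchy sequence for every $\nu_N$. The same is true of $d_{(r)}/(aq)^r$, whose valuation is at most $0$. Therefore
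\[
f_r=\frac{q^{c_-r^2}\mu^{-r}\langle D\rangle_r}{d_{(r)}/(aq)^r}
\]
is Cauchy for every $\nu_N$. It equals $P^r_L$ divided by a signed monomial, so it lies in $\Z[a^{\pm1}]((q))$. Taking $N=0$ gives a limit $\Psi_L$ in this ring. The other values of $N$ give the convergence of the specializations.

It remains to show that $\Psi_L\neq0$. At $a=q^{-2}$, the value $\langle D\rangle_r$ is a colored Kauffman bracket. Since $D$ is $B$-adequate, its lowest term comes from the $B$-state of the cable \cite{Le}, and it equals $\pm q^{-c_-r^2-s_Br}$. At $a=q^{-2}$ we also have $\mu=\pm q^{-s_B}$. Hence $f_r(q^{-2},q)=\pm1+O(q)$ for every $r$, and the same holds for $\Psi_L(q^{-2},q)$.
\end{proof}

\section{Properties of Tails}\label{sec:properties}

In this section $L$ is of class $\mathcal T$, and $\Psi_L=\lim f_r$ is normalized as above. The first result extends the quadratic bound of \cite[Section 4.2]{BGHPZ}.

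\begin{proposition}
There is a constant $C>0$ such that every monomial $a^{-m}q^n$ occurring in $\Psi_L$ satisfies $m\geq0$ and $n\geq m^2/C-C$. Moreover, $\Psi_L(q^{-N},q)\neq0$ for all large $N$.
\end{proposition}

\begin{proof}
The terms $Z_r/\mu^r$ contain no positive powers of $a$, and the limits of the $c_j(r)$ do not involve $a$. Division by $(a^{-2};q^2)_\infty$ introduces no positive powers, so $m\geq0$.

By \eqref{eq:uniform}, $\nu_N(\Psi_L)\geq-C(1+N^2)$ for all real $N$. This says that $n+Nm\geq-C(1+N^2)$, and taking $N=-m/(2C)$ gives the quadratic bound. For large $N$, the least value of $m$ that occurs contributes the unique lowest term of $\Psi_L(q^{-N},q)$.
\end{proof}

\begin{proposition}\label{prop:twisting}
The series $\Psi_L$ is unchanged if the tangle at a site is replaced by a positive power of itself. The limit in Section \ref{sec:existence} is also unchanged if the normalized tangle at a site is replaced by the projector onto the summand with $m=0$.
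\end{proposition}

\begin{proof}
These changes replace $\phi_m$ by $\phi_m^n$ or by $\delta_{m,0}$. Lemma \ref{lem:newton} remains true with the same limits, and the terms $Z_r(\bi,\bj)$ are unaffected.
\end{proof}

\begin{corollary}\label{cor:graph}
For every connected plane graph $G$ without loops there is a series $\Psi_G(a,q)$, the tail of an alternating link, whose specialization at $a=q^{-2}$ is the Jones tail associated with $G$.
\end{corollary}

\begin{proof}
Replace each vertex by a counterclockwise circle and each edge by a positive clasp. The diagram is alternating and $B$-adequate, and untying all of the clasps leaves no crossings. Its $B$-state graph is $G$ with every edge doubled. Apply Theorem \ref{thm:main}, and recall that the Jones tail depends only on the reduced state graph \cite{AD}.
\end{proof}

\section{Fibered Alternating Links are of Class \texorpdfstring{$\mathcal T$}{T}}\label{sec:class}

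\begin{proof}[Proof of Theorem \ref{thm:class}]
In case (3), untying all of the clasps gives a core without crossings, and there is nothing more to check.

In cases (1) and (2) we use a reduced alternating diagram, which is $B$-adequate. Smoothing crossings preserves alternation, so each component of a core is an alternating diagram with only positive crossings. In an alternating diagram, crossings on opposite sides of a Seifert circle have opposite signs. Hence the first condition in the definition of class $\mathcal T$ holds, and we only need to check the second.

(1) If the link is fibered, its Seifert graph becomes a tree when parallel edges are identified \cite{Mu,Fu}. Untie no clasps. The Seifert graph of the core is then the subgraph formed by the positive crossings, so it becomes a forest.

(2) Use the plat closure of $\sigma_2^{a_1}\sigma_1^{-a_2}\cdots\sigma_2^{a_m}$, with $m$ odd and all $a_i\geq1$. Reversing all orientations if necessary, assume that the fourth strand points down. At each height exactly one of the first three strands points down. Let $p$ be its position. A crossing $\sigma_2$ is positive exactly when $p=1$, and a crossing $\sigma_1^{-1}$ is positive exactly when $p\neq3$. In each positive $\sigma_1$-region, untie as many clasps as possible. The core then contains only crossings $\sigma_2$ with $p=1$, and single crossings $\sigma_1^{-1}$ that exchange $p=1$ and $p=2$.

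In the core, take a maximal interval of heights on which $p=1$. On this interval the first two strands form a Seifert circle $u$, and every crossing of the core lies on such a circle. The crossings $\sigma_2$ join $u$ to the Seifert circle $v$ through the third strand. Suppose that the interval ends at a crossing $\sigma_1^{-1}$. Beyond it we have $p=2$, so the next region is a negative $\sigma_2$-region, whose smoothing joins the second and third strands. So this crossing also joins $u$ to $v$. Thus every edge of the Seifert graph has an endpoint with only one neighbor, and the graph becomes a forest.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Positive Braids with a Full Twist}

Let $\eta=(\eta_1\geq\dots\geq\eta_p)$ be integers with sum zero. Let $V_\eta[0]$ be the zero weight space of the irreducible $U_q(\mathfrak{sl}_p)$-module with highest weight $\eta$. The braid group acts on $V_\eta[0]$ through the quantum Weyl group: $\sigma_k$ acts by $(-1)^iq^{i^2+i}$ on the part of spin $i$ for the $k$th copy of $\mathfrak{sl}_2$. Put $e(\eta)=\sum_i(p+1-2i)\eta_i$.

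\begin{theorem}\label{thm:twist}
Let $L$ be the closure of a positive braid $\beta$ on $p$ strands that contains a full twist. Then $L$ has the tail
\[
\Psi_L(a,q)=\Theta_\beta(q)\prod_{i=1}^{p-1}\frac{(a^{-2}q^{-2i};q^2)_\infty}{(q^2;q^2)_\infty},
\]
where
\[
\Theta_\beta(q)=\sum_\eta \tr\big(\beta\mid V_\eta[0]\big)\,q^{-e(\eta)}\prod_{i<j}\big(1-q^{2(\eta_i-\eta_j+j-i)}\big)=1+O(q).
\]
\end{theorem}

\begin{proof}
The summands of $(S^r)^{\otimes p}$ are the partitions $\lambda=(r,\dots,r)+\eta$ with $\eta_p\geq-r$. By quantum Howe duality and \eqref{eq:theta}, the multiplicity space of $\lambda$ is $V_\eta[0]$, and a crossing acts on it as $(-q^{-1})^r\sigma_k$ \cite{TL}. So if $\beta$ has $c$ crossings, then
\[
(-q)^{rc}\langle\hat\beta\rangle_r=\sum_{\eta_p\geq-r}d_\lambda\tr\big(\beta\mid V_\eta[0]\big).
\]
The full twist acts on $V_\eta[0]$ by $q^{\sum\eta_i^2+e(\eta)}$. For real $0<q<1$, each $\sigma_k$ has norm at most $1$. Hence the trace has order at least $\sum\eta_i^2+e(\eta)$ in $q$. By \eqref{eq:dim},
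\[
d_\lambda=a^{pr}q^{p^2r-e(\eta)}\prod_{i=1}^p\frac{(a^{-2}q^{2-2i};q^2)_{\lambda_i}}{(q^2;q^2)_{\lambda_i+p-i}}\prod_{i<j}\big(1-q^{2(\eta_i-\eta_j+j-i)}\big).
\]
After division by $a^{pr}q^{p^2r}$, the term indexed by $\eta$ has valuation $\nu_0$ at least $\sum\eta_i^2$ minus a constant depending only on $p$. So we may take the limit term by term. Dividing by the limit of $d_{(r)}/(aq)^r$ gives the formula. Only $\eta=0$ contributes to the constant term of $\Theta_\beta$.
\end{proof}

For $p=2$ this recovers the formula of \cite{BGHPZ} for the torus knots $T(2,2n+1)$. For related results at a fixed Lie algebra, see \cite{CK,GV,Ka}.

\begin{corollary}
Let $K$ be a knot as in Theorem \ref{thm:twist} with $p\geq3$, for example $T(3,4)$. Then $K$ has a tail but is not of class $\mathcal Q$.
\end{corollary}

\begin{proof}
The tail of a knot of class $\mathcal Q$ is nonzero at $a=q^{-2}$ \cite[Section 3]{BGHPZ}. Here the factor $(a^{-2}q^{-4};q^2)_\infty$ vanishes at $a=q^{-2}$.
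\end{proof}

\subsection{Alternating Three-Braids}

\begin{example}
Let $L$ be the closure of a word in $\sigma_1$ and $\sigma_2^{-1}$ containing each letter at least twice. Examples are $8_{18}$ and the Borromean rings. Let $\Phi(q)=\Psi_L(q^{-2},q)$ be its Jones head. We claim that
\[
\Psi_L(a,q)=\frac{(a^{-2}q^{-2};q^2)_\infty}{(q^2;q^2)_\infty}\,\Phi(q).
\]
By Proposition \ref{prop:twisting}, we may replace each $\sigma_2^{-1}$ by the projector onto $(2r)$. Then only the summands $\lambda=(2r+k,r-k)$ of $(S^r)^{\otimes3}$ contribute, and their coefficients do not involve $a$. On such a summand, $\sigma_1$ has only the eigenvalues $\theta_i$ with $i\geq k$. So the normalized $k$th term has order at least $k^2-k$ in $q$, up to an additive constant.

For fixed $k$, the dependence of $d_\lambda/a^{3r}$ on $a$ tends to $(a^{-2};q^2)_\infty(a^{-2}q^{-2};q^2)_\infty$. Hence $\Psi_L$ is $(a^{-2}q^{-2};q^2)_\infty$ times a series in $q$. Setting $a=q^{-2}$ determines that series.
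\end{example}

\section{Questions and Conjectures}\label{sec:questions}

\begin{conjecture}
Every alternating link has a colored HOMFLY-PT tail.
\end{conjecture}

Theorem \ref{thm:main} places no restriction on the negative crossings of an alternating diagram. What it does not handle is a cycle in the Seifert graph of the positive crossings that survives the untying of clasps. A simple example is the pretzel link $P(2,2,2,2)$, oriented so that the strands in each twist region are parallel and the crossings are positive. Such a cycle cannot be dismantled one block at a time, and both Propositions \ref{prop:size} and \ref{prop:structure} rely on doing so. We expect, but have not proved, that for such links the convergence at $a=q^{-N}$ can fail when $N\geq3$.

\begin{question}
Is there an explicit Nahm sum for the series $\Psi_G(a,q)$ of Corollary \ref{cor:graph}, extending the formula of \cite{GL}? How much of the plane graph $G$ does it determine?
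\end{question}

\begin{thebibliography}{99}

\bibitem{AM} A. K. Aiston and H. R. Morton, Idempotents of Hecke algebras of type $A$, \emph{J. Knot Theory Ramifications} 7 (1998).

\bibitem{Ar} C. Armond, The head and tail conjecture for alternating knots, \emph{Algebr. Geom. Topol.} 13 (2013).

\bibitem{AD} C. Armond and O. Dasbach, The head and tail of the colored Jones polynomial for adequate knots, \emph{Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{BO} P. Beirne and R. Osburn, $q$-series and tails of colored Jones polynomials, \emph{Indag. Math.} 28 (2017).

\bibitem{BGHPZ} E. Berry, R. Guo, J. A. Higgins, E. Perez, and H. Zaslow, Rational knots, quivers, and tails of colored HOMFLY-PT polynomials, arXiv:2611.11685.

\bibitem{Br} J. Brundan, Representations of the oriented skein category, arXiv:1712.08953.

\bibitem{CK} A. Champanerkar and I. Kofman, On the tail of Jones polynomials of closed braids with a full twist, \emph{Proc. Amer. Math. Soc.} 141 (2013).

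\bibitem{DL} O. Dasbach and X.-S. Lin, On the head and the tail of the colored Jones polynomial, \emph{Compos. Math.} 142 (2006).

\bibitem{FW} J. Franks and R. F. Williams, Braids and the Jones polynomial, \emph{Trans. Amer. Math. Soc.} 303 (1987).

\bibitem{Fu} D. Futer, Fiber detection for state surfaces, \emph{Algebr. Geom. Topol.} 13 (2013).

\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, Nahm sums, stability and the colored Jones polynomial, \emph{Res. Math. Sci.} 2 (2015).

\bibitem{GV} S. Garoufalidis and T. Vuong, A stability conjecture for the colored Jones polynomial, \emph{Topology Proc.} 49 (2017).

\bibitem{Ha} K. Habiro, A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres, \emph{Invent. Math.} 171 (2008).

\bibitem{HM} R. J. Hadji and H. R. Morton, A basis for the full Homfly skein of the annulus, \emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006).

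\bibitem{Ka} S. Kanade, Coloured $\mathfrak{sl}_r$ invariants of torus knots and characters of $W_r$ algebras, \emph{Lett. Math. Phys.} 113 (2023).

\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{Le} T. T. Q. L\^e, The colored Jones polynomial and the $A$-polynomial of knots, \emph{Adv. Math.} 207 (2006).

\bibitem{Mo} H. R. Morton, Seifert circles and knot polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 99 (1986).

\bibitem{Mu} K. Murasugi, On a certain subgroup of the group of an alternating link, \emph{Amer. J. Math.} 85 (1963).

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{OR} R. Orellana and A. Ram, Affine braids, Markov traces and the category $\mathcal O$, in \emph{Algebraic Groups and Homogeneous Spaces}, Tata Institute of Fundamental Research, 2007.

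\bibitem{Ro} L. Rozansky, Khovanov homology of a unicolored B-adequate link has a tail, \emph{Quantum Topol.} 5 (2014).

\bibitem{TL} V. Toledano Laredo, A Kohno--Drinfeld theorem for quantum Weyl groups, \emph{Duke Math. J.} 112 (2002).

\bibitem{vdV} R. van der Veen, The degree of the colored HOMFLY polynomial, arXiv:1501.00123.

\bibitem{Yu} W. Yuasa, The zero stability for the one-row colored $\mathfrak{sl}_3$-Jones polynomial, arXiv:2007.15621.

\end{thebibliography}

\end{document}
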